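\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newcommand{\sphere}{\mathbb{S}^3}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\nb}{\mathfrak{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\lnk}{\mathbf{l}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Kl}{\mathtt{K}}
\newcommand{\Mo}{\mathtt{M}}
\newcommand{\Se}{\mathtt{S}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\bsq}{\blacksquare}

\title[Realizing configurations of annuli]{Realizing configurations of essential annuli in genus two handlebody exteriors}
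\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which configurations of essential annuli occur in the exterior of an atoroidal genus two handlebody-knot in the $3$-sphere. Koda, Ozawa and Wang reduced the labeled JSJ-graph of such an exterior to thirty candidates, and bounded the number of non-characteristic annuli that do not come from Eudave-Mu\~noz knots. We prove that exactly twenty-one of the candidates are realized, and that the types of the non-characteristic annuli follow exactly thirteen patterns. In particular, one of the fourteen potential unlabeled JSJ-graphs never occurs.
\end{abstract}
\maketitle

\section{Introduction}

An atoroidal knot exterior contains at most one essential annulus, up to isotopy. The exterior of an atoroidal genus two handlebody-knot can contain infinitely many, and they can sit in several different ways relative to the handlebody. These annuli are the main tool for computing the symmetry group of such a handlebody-knot, and for deciding whether it is determined by its exterior; see \cite{FK}, \cite{Wan}, \cite{KOW2}.

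Individual annuli were sorted into types by Koda and Ozawa \cite{KO}. Wang \cite{Wan} showed that the JSJ decomposition of the exterior has one of fourteen shapes. Koda, Ozawa and Wang \cite{KOW} combined the two results. They labeled the JSJ-graph with the types of the characteristic annuli and obtained a list of thirty candidates. Their main theorem concerns the remaining, non-characteristic, annuli. If there are infinitely many, then at most five fail to be of type $4$-$1$, the type that comes from Eudave-Mu\~noz knots. If there are two, then at most one is of type $4$-$1$. In a sequel \cite[Theorem 1.12]{KOW2}, they showed that the number of exceptions in the infinite case is four or five. Which of the thirty candidates occur was left open \cite[Remark 2.4]{KOW}.

This paper replaces the candidates and the bounds by exact lists. Nine of the thirty labeled graphs do not occur, and the other twenty-one do (Theorem \ref{teo:graphs}). For each of the latter we find all possibilities for the types of the non-characteristic annuli (Theorem \ref{teo:nonchar}). The count of four or five is reproved along the way, but it is due to \cite{KOW}, \cite{KOW2}.

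Two operations drive the proofs. When the characteristic annuli leave three curves on the handlebody, the central piece of the JSJ decomposition is often a handlebody too, and we can exchange the roles of the two. We can also re-embed a solid torus that contains both. These operations reduce the non-existence statements to the case of infinitely many annuli, where a quadratic formula for a framing determines every type.

Three disjoint separating annuli are closely related to pairs of pants with non-integral boundary slopes in $3$-component link exteriors. Eudave-Mu\~noz and Ozawa \cite{EO} studied these for non-hyperbolic links, and Valdez-S\'anchez \cite{VS} classified them for hyperbolic links. The links behind our examples in Section \ref{subsec:fibered} and Section \ref{subsec:dual} are of the kinds found in those papers. The once-punctured Klein bottles in $(2,k)$-torus knot exteriors that underlie Section \ref{sec:K} also appear in \cite[Theorem 1.3]{VS}. Our proofs do not use these classifications.

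\section{Preliminaries and Main results}

Throughout, $\HK\subset\sphere$ is a genus two handlebody whose exterior $E(\HK)$ is atoroidal and is not a handlebody. Then $E(\HK)$ is irreducible and $\partial$-irreducible. Annuli are counted up to isotopy.

\subsection*{JSJ-graph}
The \emph{characteristic surface} $S$ is a minimal union of disjoint essential annuli that cuts $E(\HK)$ into pieces, each admissibly I-fibered, admissibly Seifert fibered, or simple. It is unique up to isotopy \cite{JS}, \cite{Joh}. An essential annulus is \emph{characteristic} if it is isotopic to a component of $S$. The \emph{JSJ-graph} is the graph dual to $S$, with the kind of each piece recorded.

\subsection*{Types of annuli}
By \cite{KO} and \cite{FK}, an essential annulus $A\subset E(\HK)$ is of one of the following types. We use the labels of \cite{KOW}, and add the label $\ee$.
\begin{itemize}
\item Exactly one component of $\partial A$ bounds a disk in $\HK$. Then $A$ is of type $2$-$1$ ($\hh_1$) if the disk is non-separating, and of type $2$-$2$ ($\hh_2$) otherwise.
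\item No component of $\partial A$ bounds a disk in $\HK$, and a disk $D\subset\HK$ separates the two components. Then $A$ is of type $3$-$3$. It is of type $3$-$3$i ($\lnk_1$) if it is essential in the exterior of $\overline{\HK-\nb(D)}$, and of type $3$-$3$ii ($\lnk_2$) otherwise.
\item The components of $\partial A$ are parallel in $\partial\HK$ and miss a non-separating disk $D\subset\HK$. Then $A$ is of type $3$-$2$. It is of type $3$-$2$i ($\kk_1$) if the solid torus $\overline{\HK-\nb(D)}$ is knotted, and of type $3$-$2$ii ($\kk_2$) otherwise \cite[Lemma 5.1]{KOW}.
\item The components of $\partial A$ are parallel in $\partial\HK$ and meet every essential disk of $\HK$. Then $A$ is of type $4$-$1$ ($\ee$).
\end{itemize}
The separating annuli are those of types $3$-$2$ and $4$-$1$.

\subsection*{Relative JSJ-graph}
The \emph{relative JSJ-graph} $\Lambda$ is the JSJ-graph with each edge labeled by its type. It has a central node, which we write as $\circ$ if the piece is simple and as $\bsq$ if it is I-fibered. After the node we list what is attached to it:
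\begin{itemize}
\item $\kk_i$ is an edge ending at a solid torus;
\item $\hh_i$ and $\lnk_i$ are loops;
\item $\bb$ is a bigon of two $\lnk_1$ edges ending at one solid torus;
\item $\theta$ is a set of three edges ending at one solid torus, with the labels prescribed in \cite[Figure 2]{KOW}.
\end{itemize}
An omitted subscript may be $1$ or $2$, and $\square$ may be $\circ$ or $\bsq$. We rely on the following known results.

\begin{theorem}[{\cite{Wan}; \cite[Theorems 2.1--2.3, 2.5(ii), Section 3, Lemma 5.6]{KOW}}]\label{teo:known}
Suppose $E(\HK)$ contains an essential annulus.
\begin{enumerate}
\item Exactly one piece, the \emph{central piece}, has boundary of genus two. It is simple, or it is an I-bundle over a surface of Euler characteristic $-1$. The other pieces are Seifert fibered solid tori, and those with one or two frontier annuli have an exceptional fiber.
\item $\Lambda$ is one of the thirty graphs
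\begin{gather*}
\circ(\kk),\quad \bsq(\kk_1),\quad \circ(\hh),\quad \circ(\lnk),\quad \square(\kk,\kk),\quad \circ(\hh_2,\kk),\\
\circ(\lnk_1,\kk),\quad \circ(\bb),\quad \square(\kk,\kk,\kk),\quad \square(\bb,\kk_1),\quad \square(\theta).
\end{gather*}
In particular, no characteristic annulus is of type $4$-$1$.
\item Non-characteristic annuli exist only in the following cases.
\begin{itemize}
\item \emph{Type $\Kl$:} $\Lambda=\bsq(\kk_1)$, and the base is a once-punctured Klein bottle. The non-characteristic annuli are one non-separating vertical annulus $A$, which is of type $3$-$3$, and the frontiers $A_n$ of neighborhoods of the vertical M\"obius bands $M_n$, $n\in\mathbb Z$. Twisting along $A$ takes $M_n$ to $M_{n+1}$.
\item \emph{Type $\Mo$:} $\Lambda=\bsq(\kk,\kk)$, and the base is a once-punctured M\"obius band. There are two, the frontiers of neighborhoods of the two vertical M\"obius bands. At most one is of type $4$-$1$.
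\item \emph{Type $\Se$:} $\Lambda$ contains $\bb$, with solid torus $X$. There are two, both of type $3$-$2$. Their boundaries are parallel to the two annuli of $X\cap\HK$, respectively.
\end{itemize}
\end{enumerate}
\end{theorem}

Our first result settles the realization problem.

\begin{theorem}\label{teo:graphs}
The nine graphs
\begin{gather*}
\circ(\lnk_1,\kk_1),\quad \circ(\lnk_1,\kk_2),\quad \circ(\bb,\kk_1),\\
\bsq(\kk_2,\kk_2),\quad \bsq(\kk_1,\kk_2,\kk_2),\quad \bsq(\kk_2,\kk_2,\kk_2),\\
\circ(\kk_1,\kk_1,\kk_2),\quad \circ(\kk_1,\kk_2,\kk_2),\quad \circ(\kk_2,\kk_2,\kk_2)
\end{gather*}
are not the relative JSJ-graph of any $\HK$. The other twenty-one graphs in Theorem \ref{teo:known} are all realized.
\end{theorem}

\subsection*{Non-characteristic annuli}
Suppose $\HK$ is of type $\Kl$. The disk separating the components of $\partial A$ cuts $\HK$ into solid tori $V_1,V_2$. They can be numbered so that $\partial A$ winds once around $V_2$ and $q\geq1$ times around $V_1$; see Section \ref{subsec:Kstructure}.

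\begin{theorem}\label{teo:nonchar}
If $E(\HK)$ contains a non-characteristic annulus, then $\Lambda$ and the types of all non-characteristic annuli are given by one of the following thirteen patterns. Every pattern occurs.
\begin{enumerate}
\item Type $\Kl$. One annulus is $\lnk_1$, the numbers of $\kk_1$ and $\kk_2$ annuli are as below, and all the others are $\ee$.
\[
\begin{array}{l|cc}
 & \kk_1 & \kk_2\\ \hline
q=1,\ V_1\text{ unknotted} & 2 & 2\\
q=1,\ V_1\text{ knotted} & 4 & 0\\
q>1,\ V_1\text{ unknotted} & 2 & 1\\
q>1,\ V_1\text{ knotted} & 3 & 0
\end{array}
\]
The first row occurs only for the handlebody-knot $5_2$ of \cite{IKMS} and its mirror image.
\item Types $\Mo$ and $\Se$.
\[
\begin{array}{l|l}
\Lambda & \text{the two non-characteristic annuli}\\ \hline
\bsq(\kk_1,\kk_1) & \{\kk_1,\kk_1\},\ \{\kk_1,\kk_2\},\ \{\kk_1,\ee\}\text{ or }\{\kk_2,\ee\}\\
\bsq(\kk_1,\kk_2) & \{\kk_1,\kk_1\}\\
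\circ(\bb) & \{\kk_1,\kk_1\},\ \{\kk_1,\kk_2\}\text{ or }\{\kk_2,\kk_2\}\\
\bsq(\bb,\kk_1) & \{\kk_1,\kk_1\}
\end{array}
\]
\end{enumerate}
\end{theorem}

The next statements can be read off from the two theorems.

\begin{corollary}\hfill
\begin{enumerate}
\item Among the unlabeled JSJ-graphs of \cite{Wan}, the one underlying $\circ(\bb,\kk_1)$ is the only non-trivial graph that does not occur.
\item $E(\HK)$ contains at most two annuli of type $3$-$2$ii.
\item If $E(\HK)$ contains an annulus of type $4$-$1$, then every characteristic annulus is of type $3$-$2$i.
\end{enumerate}
\end{corollary}

\subsection*{Convention}
We work in the piecewise linear category. We write $\nb(\cdot)$ for a regular neighborhood, $E(\cdot)$ for the exterior in $\sphere$, and $P$ for a pair of pants. Curves are simple and closed. A curve of slope $a/p$ on a solid torus in $\sphere$ winds $p$ times around it and links its core $a$ times. A \emph{longitude} is any curve that winds once. For a curve $c\subset\partial\HK$, the \emph{framing} $\fr(c)$ is the linking number of $c$ with a parallel copy in $\partial\HK$. The result of attaching $2$-handles to $H$ along $c,c',\dots$ is $H[c,c',\dots]$.

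We use the following classical fact without comment. A submanifold of $\sphere$ that is Seifert fibered over a disk with two exceptional fibers is the exterior of a non-trivial torus knot. The exceptional fibers are unknotted and have coprime orders, and a regular fiber on the boundary is a longitude of the complementary solid torus.

\section{Curves and gluing}

\subsection{Curves on a handlebody}
Let $H$ be a genus two handlebody. A curve in $\partial H$ is \emph{primitive} if it represents a member of a basis of $\pi_1(H)$. It is a \emph{power} if it represents a proper power of a non-trivial element. The following facts are standard \cite{Zie}, \cite{CG}, \cite{Gor}, \cite{CMZ}; see also \cite[Section 2.1]{VS}.

\begin{lemma}\label{lm:standard}
Let $c\subset\partial H$ be a curve that bounds no disk in $H$.
\begin{enumerate}
\item $c$ misses an essential disk if and only if it is primitive or a power. It is primitive if and only if some disk meets it once, and this holds if and only if $H[c]$ is a solid torus.
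\item $c$ is a power if and only if two parallel copies of $c$ bound an annulus in $H$ that is not $\partial$-parallel. Such an annulus cuts $H$ into a solid torus $V$, around which $c$ winds at least twice, and a handlebody $H_0$, in which the core of the annulus is primitive.
\item If $c,c'$ are disjoint primitive curves and $H[c,c']$ is a ball, then a disk in $H$ separates $c$ from $c'$.
\item Suppose a cyclically reduced word in a basis $x,y$ involves both letters, and is a primitive element or a power of one. Then it does not contain a letter together with its inverse, and it does not contain both $x^{\pm2}$ and $y^{\pm2}$.
\end{enumerate}
\end{lemma}

In (ii) we write $H=H_0\cup_c V$, identify $\partial H_0$ with $\partial H$, and keep the names of curves. If $c$ is primitive, the same notation means that $V$ is a collar of an annular neighborhood of $c$, so that $H_0\cong H$.

A \emph{theta triple} in a genus two surface consists of three disjoint, pairwise non-parallel, non-separating curves $c_1,c_2,c_3$. They cut the surface into two pairs of pants, and $c_3=\pm c_1\pm c_2$ in homology. A $3$-manifold with a theta triple in its boundary is a \emph{product} if it is homeomorphic to $P\times I$, with the triple corresponding to $\partial P\times\{\frac12\}$.

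\begin{lemma}\label{lm:theta}
Let $c_1,c_2,c_3\subset\partial H$ be a theta triple. Suppose a disk $D$ cuts $H$ into two solid tori, around which $c_1$ and $c_2$ wind $n_1$ and $n_2$ times, with $n_1\geq n_2\geq1$. Put $c_3$ in minimal position with $\partial D$ in the complement of $c_1\cup c_2$.
\begin{enumerate}
\item $c_3$ is primitive or a power if and only if $|c_3\cap\partial D|=2$ and $n_2=1$.
\item In that case $H=H_0\cup_{c_1}V$, where $H_0$ is a product.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,y$ be the basis given by the cores of the solid tori, and let $|c_3\cap\partial D|=2k$. We have $k\geq1$, since $c_3$ is non-separating and is not parallel to $c_1$ or $c_2$. Each arc of $c_3-\partial D$ closes up through $D$ to a curve parallel to $c_1$ or $c_2$. Hence $c_3$ is a cyclically reduced word $x^{\pm n_1}y^{\pm n_2}\cdots$ with $k$ syllables in each letter. The exponent sum of $x$ is $\pm n_1$, so both $x$ and $x^{-1}$ occur if $k\geq2$. If $k=1$, the word is $x^{\pm n_1}y^{\pm n_2}$. Now (i) follows from Lemma \ref{lm:standard}(iv).

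For (ii), choose $V$ disjoint from $D$ and remove it, so that $n_1=1$. Each of the two solid tori is then an annulus times $I$. One vertical boundary annulus has core $c_i$. The other has as its core the closed-up arc of $c_3$, and contains $D$ as a vertical rectangle. Gluing the two rectangles gives $P\times I$.
\end{proof}

\subsection{Separating annuli}
A separating essential annulus $A\subset E(\HK)$ cuts off a solid torus $X$. We call the core $c$ of the annulus $X\cap\HK$ the \emph{curve of $A$}. Its slope on $X$ is $a/p$ with $p\geq2$, and $\fr(c)=ap$. It bounds no disk in $E(X)$, since $\sphere$ contains no punctured lens space.

\begin{lemma}\label{lm:type}\hfill
\begin{enumerate}
\item $A$ is of type $3$-$2$ if and only if $c$ is primitive or a power in $\HK$.
\item $A$ is of type $3$-$2$ii if and only if $c$ is a power, or $c$ is primitive and unknotted. Moreover, $c$ is unknotted if and only if $X$ is unknotted and $|a|=1$.
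\item If $A$ is of type $3$-$2$ii and $\HK=H_0\cup_cV$, then $T=E(V\cup X)$ is a solid torus with longitude $c$. If $c$ is a power, then $T$ is knotted.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Lemma \ref{lm:standard}(i). Let $D$ be the non-separating disk that misses $c$. The solid torus $\overline{\HK-\nb(D)}$ has the same core as $V$. If $c$ is a power, then $V\cup X$ is a torus knot exterior with regular fiber $c$, and $V$ is unknotted. If $c$ is primitive, then the core of $V$ is isotopic to $c$, and $V\cup X$ is isotopic to $X$. Finally, $c$ is the $(p,a)$-cable of the core of $X$, so it is unknotted exactly when $X$ is unknotted and $|a|=1$. This gives (ii) and (iii).
\end{proof}

\subsection{Gluing and re-embedding}
Let $Z$ be an irreducible atoroidal $3$-manifold with connected boundary of genus two, and let $\cA\subset\partial Z$ be a union of disjoint incompressible annuli. Spelled out, $(Z,\cA)$ is \emph{simple} if the following hold.
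\begin{itemize}
\item It is not an I-bundle with vertical boundary $\cA$.
\item Every essential disk meets the cores of $\cA$ at least twice.
\item Every incompressible annulus in $Z$ with boundary off $\cA$ is parallel to an annulus in $\partial Z$ that contains at most one component of $\cA$.
\end{itemize}
The last condition implies that no two components of $\cA$ are parallel in $\partial Z$. It also implies that every incompressible annulus with boundary in $\cA$ is parallel into $\cA$.

\begin{lemma}\label{lm:glue}
Let $E\subset\sphere$ have connected boundary of genus two. Suppose a union $S$ of disjoint annuli cuts $E$ into a piece $Z$, adjacent to every component of $S$, and some solid tori. Assume the following.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $Z$, with the copies $\cA$ of the annuli of $S$, is simple or is an I-bundle over a surface of Euler characteristic $-1$.
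\item Each solid torus meets $S$ in $k$ annuli that wind $m\geq1$ times, where $m\geq2$ or $k\geq3$.
\end{enumerate}
Then $E$ is $\partial$-irreducible and atoroidal, and the components of $S$ are essential. If $Z$ is simple, then $S$ is the characteristic surface. The same holds if $Z$ is an I-bundle, provided that no annulus has $Z$ on both sides and no solid torus has $(k,m)=(1,2)$.
\end{lemma}

\begin{proof}
The surface $S$ is incompressible on both sides. In every piece, an essential disk meets the cores of the frontier annuli at least twice. An outermost arc argument shows that $E$ has no essential disk and $S$ has no $\partial$-compressing disk.

Every incompressible annulus in $Z$ with boundary in $\cA$ is parallel into $\cA$; in the I-bundle case this is because there is no horizontal annulus. So an incompressible torus could be isotoped off $S$. No piece contains one.

It remains to check that $S$ is minimal. No two of its components are parallel. If some components are deleted, the new piece containing $Z$ is therefore not simple. It is not Seifert fibered, since it meets $\partial E$ in a surface of negative Euler characteristic. If it were an I-bundle, the deleted annuli would be vertical, and the pieces on both sides of them would be I-bundles. A solid torus is an I-bundle only for $(k,m)=(2,1)$ or $(1,2)$, so the hypotheses exclude this.
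\end{proof}

\begin{lemma}\label{lm:complement}
Let $N\subset\sphere$ have connected boundary of genus two.
\begin{enumerate}
\item If $N$ is $\partial$-irreducible and $E(N)$ is atoroidal, then $E(N)$ is a handlebody.
\item Suppose $N=J\cup Y$, where $J$ is an I-bundle over a once-punctured torus or Klein bottle. Suppose $Y$ is a solid torus that meets $J$ in its vertical boundary, and that this annulus winds $r\geq2$ times around $Y$. Then the base is a once-punctured Klein bottle, and $r$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The surface $\partial N$ compresses in $\sphere$, hence in $E(N)$. Cutting $E(N)$ along the disk leaves one or two pieces bounded by tori. They are solid tori by atoroidality.

(ii) A curve on $\partial Y$ that bounds an orientable surface in $E(Y)$ is a longitude, so the base is not a punctured torus. Thus $H_1(N)$ has three generators $\alpha,\beta,y$ and one relation $2\beta=ry$. It is torsion free by Alexander duality, so $r$ is odd.
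\end{proof}

Let $T\subset\sphere$ be a solid torus with a longitude $c$. We can embed $T$ in $\sphere$ again as an unknotted solid torus, in such a way that $c$ winds twice around the complementary solid torus. Then $c$ is unknotted. We call this \emph{re-embedding $T$ along $c$}. It does not change the homeomorphism type of anything inside $T$.

\section{Type $\Kl$}\label{sec:K}

\subsection{Structure}\label{subsec:Kstructure}
We begin with an observation that is used twice.

\begin{lemma}\label{lm:filling}
Suppose $\sphere=H_0\cup Z\cup W\cup Y$, where $H_0$ and $Z$ are products glued along their horizontal boundaries. Suppose $Y$ is a solid torus meeting each of $H_0,Z$ in one vertical annulus, whose core $c$ winds $r$ times around $Y$. Suppose $\partial W$ is a torus made of the other four vertical annuli, with core $l$. Then the Dehn filling of $E(W)$ along $l$ has first homology of order $r$.
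\end{lemma}

\begin{proof}
The union $H_0\cup Z$ is a $P$-bundle over the circle. Filling along $l$ turns it into a disk bundle, that is, a solid torus with meridian $c$. Adding $Y$ gives a lens space of order $r$.
\end{proof}

Let $\HK$ be of type $\Kl$. Let $Y$ be the solid torus cut off by the characteristic annulus, and let $c$ be the curve of that annulus. It winds $r\geq2$ times around $Y$. Orient the components $l_1,l_2$ of $\partial A$ so that they are homologous in $A$.

Cutting the central piece along $A$ leaves a product $Z$. Its horizontal boundary shows that $l_1,l_2,c$ is a theta triple in $\partial\HK$. The boundary of a once-punctured Klein bottle is homologous to twice its two-sided non-separating curve. Hence $c=\pm(l_1+l_2)$ in $H_1(\partial\HK)$.

Let $D\subset\HK$ be the disk that separates $l_1$ from $l_2$. It cuts $\HK$ into solid tori $V_1\supset l_1$ and $V_2\supset l_2$. The characteristic annulus is of type $3$-$2$, so Lemma \ref{lm:theta} applies. After renumbering, it gives the following:
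\begin{itemize}
\item $|c\cap\partial D|=2$;
\item $l_2$ is a longitude of $V_2$, and $l_1$ has a slope $p/q$ on $V_1$ with $q\geq1$;
\item $\HK=H_0\cup_{l_1}V$, where $H_0$ is a product.
\end{itemize}
The solid torus $W=V\cup\nb(A)$ has the same core as $V_1$, and $l_1$ has slope $p/q$ on it. Lemma \ref{lm:filling} gives
\begin{equation}\label{eq:p}
|p|=r\geq2.
\end{equation}
In particular $\lk(l_1,l_2)=pq\neq0$, so $A$ is of type $3$-$3$i.

\subsection{The M\"obius bands}
Set $\gamma_n=\partial M_n$. This is the curve of $A_n$. Let $v,u$ be the basis of $\pi_1(\HK)$ given by the cores of $V_1,V_2$, oriented so that $l_1$ is conjugate to $v^q$ and $l_2$ to $u$.

\begin{lemma}\label{lm:gamma}
The bands can be indexed so that, for some integers $\delta$ and $\varepsilon=\pm1$, the curve $\gamma_n$ is conjugate to $v^{qn+\delta}u^n$ and
\begin{equation}\label{eq:framing}
q\,\fr(\gamma_n)=p(2qn+\delta)^2+\varepsilon\delta .
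\end{equation}
Moreover $1\leq|\delta|\leq q$, and $|\delta|=q$ only if $q=1$.
\end{lemma}

The word for $\gamma_n$ is a special case of the one in \cite[Section 5.3]{KOW}, and our bound on $\delta$ adapts an argument given there.

\begin{proof}
The curve $\gamma_n$ misses $c$ and meets each $l_i$ once. So it crosses each pair of pants of the theta triple in one arc from $l_1$ to $l_2$. The curve $\partial D$ crosses each in one arc from $c$ to itself. We may therefore assume $|\gamma_n\cap\partial D|=2$. Then $\gamma_n$ is conjugate to $v^su^t$, where $(s,t)$ is its class in $H_1(\HK)$.

Put $\ell=l_1+l_2\in H_1(\partial\HK)$. Since $\ell=\pm c$, we have $\gamma_n\cdot\ell=0$. Twisting along $A$ acts on $\partial\HK$ by opposite Dehn twists along $l_1$ and $l_2$, and so it adds $\pm\ell$ to $\gamma_n$. After reindexing, $\gamma_n=\gamma_0+n\ell$ in $H_1(\partial\HK)$, and $\gamma_0=(\delta,0)$ in $H_1(\HK)$. This gives the word.

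The arc of $\gamma_0$ in $V_2$ closes up to a meridian of $V_2$. So $\gamma_0$ and $l_1$ both miss a meridian disk $D_2$ of $V_2$. They lie on the solid torus $V_1'=\overline{\HK-\nb(D_2)}$, which has the same core as $V_1$. Let $\eta/\delta$ be the slope of the oriented curve $\gamma_0$ on $V_1'$. Since $\gamma_0$ meets $l_1$ once,
\begin{equation}\label{eq:det}
\eta q-p\delta=\varepsilon=\pm1 .
\end{equation}

For $x,y\in H_1(\partial\HK)$, let $\sigma(x,y)$ be the linking number of $x$ pushed into $\HK$ with $y$ pushed into $E(\HK)$. Then $\fr(x)=\sigma(x,x)$ for a curve $x$, and $\sigma(x,y)=\sigma(y,x)$ whenever $x\cdot y=0$. Computing on $V_1'$ gives
\[
\sigma(\gamma_0,\gamma_0)=\eta\delta,\qquad \sigma(\gamma_0,l_1)=p\delta,\qquad \sigma(l_1,l_1)=pq .
\]
Also $\sigma(x,l_2)=\sigma(x,l_1)$ for all $x$, because $l_1$ and $l_2$ are homologous in $E(\HK)$. Hence $\sigma(\ell,\ell)=4pq$ and $\sigma(\gamma_0,\ell)=\sigma(\ell,\gamma_0)=2p\delta$. So
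\[
\fr(\gamma_n)=\eta\delta+4np\delta+4n^2pq .
\]
Multiplying by $q$ and using \eqref{eq:det} gives \eqref{eq:framing}.

We have $\delta\neq0$, since $\gamma_0$ bounds no disk in $\HK$. Suppose $|\delta|\geq2$. Then $V_1'\cup\nb(M_0)$ is the exterior of a $(2,\delta)$-torus knot, up to mirror image, with regular fiber $\gamma_0$. So $|\eta\delta|=|\fr(\gamma_0)|=2|\delta|$, that is, $|\eta|=2$. Now \eqref{eq:p} and \eqref{eq:det} give $2|\delta|\leq|p\delta|\leq2q+1$. Thus $|\delta|\leq q$ in all cases. By \eqref{eq:det}, $\delta$ and $q$ are coprime, which proves the last claim.
\end{proof}

\begin{theorem}\label{teo:K}
Index the annuli as in Lemma \ref{lm:gamma}.
\begin{enumerate}
\item Suppose $q>1$. Then $A_{1}$ and $A_{-1}$ are of type $3$-$2$i. The annulus $A_0$ is of type $3$-$2$i if $V_1$ is knotted, and of type $3$-$2$ii otherwise.
\item Suppose $q=1$, so that $\delta=\pm1$. Then $A_\delta$ and $A_{-2\delta}$ are of type $3$-$2$i. The annuli $A_0$ and $A_{-\delta}$ are both of type $3$-$2$i if $V_1$ is knotted, and both of type $3$-$2$ii otherwise.
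\end{enumerate}
All other $A_n$ are of type $4$-$1$. In particular, if $A_m$ is of type $3$-$2$ii, then $A_{m-1}$ and $A_{m+1}$ are of type $3$-$2$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lm:standard}(iv) and \ref{lm:type}(i), $A_n$ is of type $3$-$2$ if and only if $|n|\leq1$ or $|qn+\delta|\leq1$. If $|n|\geq2$, then $|qn+\delta|\geq2q-|\delta|\geq q$. So the second condition adds only the case $q=1$, $n=-2\delta$.

The curve $\gamma_0$ lies on $V_1'$, so $A_0$ is of type $3$-$2$ii exactly when $V_1$ is unknotted. If $q=1$, then $\gamma_{-\delta}$ misses a meridian disk of $V_1$ in the same way. So $A_{-\delta}$ is of type $3$-$2$ii exactly when $V_2$ is unknotted. When $q=1$, the cores of $V_1$ and $V_2$ are isotopic through $A$.

In the remaining cases $\gamma_n$ is primitive. By Lemma \ref{lm:type}(ii), it suffices to show that $|\fr(\gamma_n)|\neq2$. If $q>1$ and $n=\pm1$, then \eqref{eq:framing} gives $q|\fr(\gamma_n)|\geq2q^2-q>2q$. If $q=1$ and $n\in\{\delta,-2\delta\}$, it gives $|\fr(\gamma_n)|\geq9|p|-1>2$.
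\end{proof}

\begin{lemma}\label{lm:fivetwo}
If $q=1$ and $V_1$ is unknotted, then $\HK$ is $5_2$ or its mirror image.
\end{lemma}

\begin{proof}
The exterior of $5_2$ is of type $\Kl$ and contains two annuli $A_n$ of type $3$-$2$ii \cite[Section 5.3]{KOW}. By Theorem \ref{teo:K}, $5_2$ satisfies the hypothesis. So it suffices to prove uniqueness up to mirror image.

Here $\gamma_0$ is primitive and unknotted, so $|\eta|=|\fr(\gamma_0)|=2$. Then \eqref{eq:p} and \eqref{eq:det} give $|p|=3$. After a reflection, $p=3$.

Consider the $P$-bundle $M=H_0\cup Z=E(W\cup Y)$. Its monodromy preserves orientation and exchanges the two boundary curves on $\partial W$, so it is isotopic to a rotation by $\pi$. Thus $M$ is Seifert fibered over an annulus with one exceptional fiber, of order $2$. A regular fiber $f\subset\partial W$ meets $l_1$ once. Since $E(W)=M\cup Y$ is a solid torus, the fibration extends over $Y$ with no further exceptional fiber. So $f$ has slope $2/j$ on $W$ for some integer $j$, and $|2-3j|=1$. Hence $j=1$.

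This determines the link formed by the cores of $W$ and $Y$. Its linking number is $\pm2$. Therefore a class in $H_2(M,\partial M)$ is determined by its boundary in $\partial W$. For the fiber surface $P$, that boundary is $\pm2l_1$. Fiber surfaces in the same class are isotopic, and $\HK$ is isotopic to a regular neighborhood of $P$. The claim follows.
\end{proof}

\subsection{Examples}\label{subsec:Kexamples}
Let $k\geq1$ be odd, let $q\geq1$, and put $p=2kq+1$. Let $W$ be a neighborhood of the $(2,k)$-torus knot. Its exterior is Seifert fibered with fiber slope $2k$, with one fiber of order $2$ and one of order $k$; the latter is a regular fiber if $k=1$. Let $Y$ be a fibered neighborhood of the latter, and put $M=E(W\cup Y)$.

The slope $l=p/q$ on $W$ meets the fiber once. So filling $M$ along $l$ gives a solid torus whose meridian disk meets a regular fiber twice. Hence $M$ is a $P$-bundle, and $P$ has two boundary curves of slope $l$ on $\partial W$ and one on $\partial Y$. Two copies of $P$ cut $M$ into products $H_0$ and $Z$. By Lemma \ref{lm:filling}, the curve on $\partial Y$ winds $p\geq3$ times.

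Let $C$ be a collar in $W$ of the union of the two annuli $W\cap Z$ and one of the annuli $W\cap H_0$. Put $V=\overline{W-C}$. Then $H_0\cup V$ is a handlebody with exterior $(Z\cup C)\cup Y$. By Lemmas \ref{lm:complement}(ii) and \ref{lm:glue}, it is of type $\Kl$. It has the given $q$, and $V_1$ is the $(2,k)$-torus knot. Taking $k=1$ or $3$ and $q=1$ or $2$ realizes the four rows of Theorem \ref{teo:nonchar}(i).

If $q\geq2$, then Lemma \ref{lm:glue} also applies to the exterior $Z\cup W\cup Y$ of $H_0$. It shows that $H_0$ realizes $\bsq(\bb,\kk_1)$.

\section{A type $3$-$3$ annulus next to a type $3$-$2$ annulus}

\begin{theorem}\label{teo:mixed}
The graphs $\circ(\lnk_1,\kk)$ and $\circ(\bb,\kk_1)$ do not occur. If $\Lambda=\bsq(\bb,\kk_1)$, then both non-characteristic annuli are of type $3$-$2$i.
\end{theorem}

\begin{proof}
Suppose $\Lambda$ is $\circ(\lnk_1,\kk)$ or $\square(\bb,\kk_1)$. Let $Z$ be the central piece. Let $Y$ be the solid torus at the end of the $\kk$ edge, and let $c$ be the curve of that edge. It winds $r\geq2$ times around $Y$. Let $X$ be the solid torus of the bigon, or a regular neighborhood of the annulus of the loop. Let $l_1,l_2$ be the cores of the two annuli $X\cap\HK$.

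No component of $Z\cap\HK$ is an annulus, whether $Z$ is simple or I-fibered. So $l_1,l_2,c$ are pairwise non-parallel. Each is primitive or a power, hence non-separating. Thus they form a theta triple. A disk separates $l_1$ from $l_2$. By Lemma \ref{lm:theta} we may assume that $\HK=H_0\cup_{l_1}V$, where $H_0$ is a product.

Put $W=V\cup X$. It is a solid torus or a torus knot exterior. Its boundary consists of four annuli $B_1,F_1,B_2,F_2$, in cyclic order, with $B_i\subset H_0$ and $F_i\subset Z$. Let $l$ be their common slope.

\subsubsection*{Case $1$: $Z$ is simple.}
If $W$ is a torus knot exterior, re-embed the solid torus $E(W)$ along $l$. This changes none of $H_0,Z,Y$. So we may assume that $W$ is a solid torus, around which $l$ winds at least once.

Let $C$ be a collar of $B_1\cup F_1\cup B_2$ in $W$, and put
\[
N=(H_0\cup C)\cup Y,\qquad W'=\overline{W-C},\qquad G=E(N)=Z\cup W'.
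\]
Note that $Z\cap W'=F_2$. The union $H_0\cup C$ is an I-bundle over a surface of Euler characteristic $-1$ with one boundary component. By Lemma \ref{lm:complement}(ii), the base is a once-punctured Klein bottle and $r\geq3$. By Lemma \ref{lm:glue}, $N$ is $\partial$-irreducible and atoroidal, and its characteristic surface is the frontier of $Y$.

Incompressible annuli in $Z$ with boundary in $F_2$ are parallel into $F_2$. So an incompressible torus in $G$ could be isotoped into $Z$ or $W'$, and there is none. By Lemma \ref{lm:complement}(i), $G$ is a handlebody. It is therefore a handlebody-knot of type $\Kl$, and $C$ is a neighborhood of its non-separating annulus.

Apply Section \ref{subsec:Kstructure} to $G$. It gives a disk $D'\subset G$ that separates the two annuli $C\cap G$ and meets $c$ twice. These two annuli are $F_1$ and $\partial W'\cap\partial G$. The annulus $F_2$ is incompressible in $G$, and its boundary misses $D'$. So we may isotope $D'$ off $F_2$, after which $D'\subset Z$.

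Now $Z$ is a handlebody, being cut from $G$ by an incompressible annulus. In $Z$, the disk $D'$ separates the cores of $F_1$ and $F_2$, and meets $c$ twice. Neither core is a power in $Z$, by simplicity and Lemma \ref{lm:standard}(ii). By Lemma \ref{lm:theta}, $Z$ is a product. This contradicts its being simple.

\subsubsection*{Case $2$: $\Lambda=\bsq(\bb,\kk_1)$.}
Here $Z$ is a product. By Lemma \ref{lm:filling}, filling $E(W)$ along $l$ gives first homology of order $r\geq2$. If $W$ were a torus knot exterior, this filling would be $\sphere$. So $W$ is a solid torus.

The curve $l$ winds $m\geq2$ times around $X$, so it winds only once around $V$. Hence $l_1$ and $l_2$ are primitive in $\HK$. They have slope $\pm r/m$ on $W$, so they are knotted. They are the curves of the two non-characteristic annuli, and Lemma \ref{lm:type}(ii) finishes the proof.
\end{proof}

\section{Three separating annuli}

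\subsection{Pants splittings}
A \emph{pants splitting} $(H,Z)$ is a decomposition
\[
\sphere=H\cup Z\cup X_1\cup X_2\cup X_3
\]
with the following properties.
\begin{itemize}
\item The $X_i$ are disjoint solid tori. Each $\partial X_i$ is the union of two annuli $X_i\cap H$ and $A_i=X_i\cap Z$, whose core $c_i$ has slope $a_i/p_i$ with $p_i\geq2$.
\item $H\cap Z$ consists of two pairs of pants, and $c_1,c_2,c_3$ is a theta triple in both $\partial H$ and $\partial Z$.
\item $H$ is a genus two handlebody, and $Z$ is simple or a product.
\end{itemize}
In this section $A_1,A_2,A_3$ always denote these annuli.

By Lemma \ref{lm:glue}, $H$ is a non-trivial atoroidal handlebody-knot, and each $A_i$ is essential in $E(H)$. If $Z$ is simple, all three are characteristic. If $Z$ is a product, each $X_i$ with $p_i=2$ is an I-bundle over a M\"obius band and can be added to $Z$. The characteristic annuli are then the $A_i$ with $p_i\geq3$. So $H$ is of type $\Mo$ if exactly one $p_i$ is $2$, and of type $\Kl$ if exactly two are.

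Conversely, a handlebody-knot with $\Lambda=\square(\kk,\kk,\kk)$ has a pants splitting. Indeed, its three curves are non-separating and pairwise non-parallel, as in the proof of Theorem \ref{teo:mixed}. A handlebody-knot of type $\Mo$ has two pants splittings, one for each vertical M\"obius band.

\subsection{Product splittings}\label{subsec:product}
Suppose $H$ and $Z$ are both products. Then $H\cup Z$ is a $P$-bundle whose monodromy preserves each boundary curve, so it is $P\times S^1$. Orient the $c_i$ as $\partial P$, and let $f$ be the $S^1$ factor. Write the meridian of $X_i$ as $\alpha_ic_i+p_if$. Here $\alpha_i$ is coprime to $p_i$, hence non-zero. The circles $f$ extend to a Seifert fibration of $\sphere$, in which the core of $X_i$ has order $|\alpha_i|$. Therefore
\begin{equation}\label{eq:sphere}
p_1\alpha_2\alpha_3+p_2\alpha_1\alpha_3+p_3\alpha_1\alpha_2=\pm1,\qquad \min_i|\alpha_i|=1 .
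\end{equation}
Conversely, integers $p_i\geq2$ and $\alpha_i$ satisfying \eqref{eq:sphere} define such a splitting of $\sphere$. Computing the first homology of the filling of $E(X_i)$ along $c_i$ gives
\begin{equation}\label{eq:a}
|a_i|=|p_j\alpha_k+p_k\alpha_j|,\qquad\{i,j,k\}=\{1,2,3\}.
\end{equation}

\begin{lemma}\label{lm:product}
Suppose $H$ and $Z$ are products. Then $A_i$ is of type $3$-$2$ii if $|a_i|=1$, and of type $3$-$2$i otherwise. If $A_i$ and $A_j$ are both of type $3$-$2$ii, with $i\neq j$, then $p_i=p_j=2$.
\end{lemma}

\begin{proof}
Each $c_i$ is primitive in $H$. By Lemma \ref{lm:type}(ii), the first claim follows once we show that $|a_i|=1$ forces $X_i$ to be unknotted. If $|a_i|=1$, then \eqref{eq:sphere} and \eqref{eq:a} give
\begin{equation}\label{eq:ineq}
|\alpha_i|\geq p_i|\alpha_j\alpha_k|-1 .
\end{equation}
If $|\alpha_j|$ and $|\alpha_k|$ were both at least $2$, then $|\alpha_i|\geq2$ as well, contrary to \eqref{eq:sphere}. So $E(X_i)$ has at most one exceptional fiber and is a solid torus.

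If $|a_i|=|a_j|=1$, then \eqref{eq:ineq} gives $|\alpha_i|\geq2|\alpha_j|-1$ and $|\alpha_j|\geq2|\alpha_i|-1$. Hence $|\alpha_i|=|\alpha_j|=1$, and \eqref{eq:ineq} forces $p_i=p_j=2$.
\end{proof}

\subsection{Annuli of type $3$-$2$ii}
A single annulus of type $3$-$2$ii makes the whole splitting rigid.

\begin{theorem}\label{teo:rigid}
Let $(H,Z)$ be a pants splitting in which $A_3$ is of type $3$-$2$ii, and write $H=H_0\cup_{c_3}V$.
\begin{enumerate}
\item $H_0$ and $Z$ are products.
\item For $j=1,2$, the annulus $A_j$ is of type $3$-$2$. It is of type $3$-$2$i unless $p_j=p_3=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{lm:type}(iii), $T=H_0\cup Z\cup X_1\cup X_2$ is a solid torus with longitude $c_3$. Re-embedding $T$ along $c_3$ produces a pants splitting $(H_0,Z)$. So we may assume that $H=H_0$, that $c_3$ is primitive in $H$ and unknotted, and that $p_3=2$.

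Filling $T$ along $c_3$ gives a $3$-sphere, decomposed as
\[
H[c_3]\cup Z[c_3]\cup X_1\cup X_2 .
\]
In it, the two pairs of pants of $H\cap Z$ are capped off to annuli $F,F'$ that join $X_1$ to $X_2$. The union $X_1\cup\nb(F)\cup X_2$ is a torus knot exterior, so $p_1$ and $p_2$ are coprime. In the complementary solid torus, $F'$ is an annulus bounded by two longitudes. It cuts that solid torus into $H[c_3]$ and $Z[c_3]$. Consequently,
\begin{equation}\label{eq:longitude}
\text{$H[c_3]$ and $Z[c_3]$ are solid tori, each with longitudes $c_1$ and $c_2$.}
\end{equation}
In particular, $\{c_j,c_3\}$ is a basis of $H_1(H)$ for $j=1,2$.

\subsubsection*{Claim: if $A_1$ and $A_2$ are of type $3$-$2$, then $H$ is a product.}
The curve $c_2$ is not a power, as it belongs to a basis of $H_1(H)$. So it is primitive. By \eqref{eq:longitude}, $H[c_2,c_3]$ is a ball. By Lemma \ref{lm:standard}(iii), a disk separates $c_2$ from $c_3$. Since $c_1$ is primitive or a power, Lemma \ref{lm:theta} proves the claim.

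\subsubsection*{Case $1$: $Z$ is a product.}
By the claim, it suffices to show that neither $A_1$ nor $A_2$ is of type $4$-$1$. Suppose $A_1$ is. Then it is not characteristic, so $p_1=2$, and $p_2$ is odd. Since $p_3=2$, the handlebody-knot $H$ is of type $\Kl$. In the notation of Lemma \ref{lm:gamma}, $c_1=\gamma_n$ and $c_3=\gamma_m$ for some $n,m$.

The classes $(qn+\delta,n)$ and $(qm+\delta,m)$ have determinant $\delta(m-n)$. They form a basis of $H_1(H)$, so $|m-n|=1$. The annulus with curve $\gamma_m$ is of type $3$-$2$ii. By Theorem \ref{teo:K}, the annulus with curve $\gamma_n$ is then of type $3$-$2$, a contradiction.

\subsubsection*{Case $2$: $Z$ is simple.}
All three annuli are characteristic, hence of type $3$-$2$. By the claim, $H$ is a product. By Lemma \ref{lm:glue}, $H\cup X_1\cup X_2\cup X_3$ is $\partial$-irreducible. So $Z$ is a handlebody by Lemma \ref{lm:complement}(i), and $(Z,H)$ is a pants splitting too.

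The curve $c_3$ is unknotted, and it is primitive in $Z$ by \eqref{eq:longitude}. So $X_3\cap H$ is of type $3$-$2$ii in the exterior of $Z$. Case $1$, applied to $(Z,H)$, shows that $Z$ is a product. This is a contradiction, and (i) is proved.

\medskip
(ii) We return to the original embedding. By (i), $\pi_1(H)$ has a basis $x,y$ in which, up to conjugacy and inversion,
\begin{equation}\label{eq:words}
c_3=x^n,\qquad c_1=y,\qquad c_2=x^ny,\qquad n\geq1 .
\end{equation}
So $c_1$ and $c_2$ are primitive. If $n=1$, then $H$ is a product and Lemma \ref{lm:product} applies.

Suppose $n\geq2$. Then $T$ is knotted. In $H_1(T)\cong\mathbb Z$ we have $\pm c_1\pm c_2=c_3=\pm1$, and $c_j$ is divisible by $p_j\geq2$. So neither $c_1$ nor $c_2$ is zero in $H_1(T)$. A curve with non-zero winding number in a knotted solid torus is knotted. By Lemma \ref{lm:type}(ii), $A_1$ and $A_2$ are of type $3$-$2$i.
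\end{proof}

\begin{corollary}\label{cor:three}
If $\Lambda=\circ(\kk,\kk,\kk)$, then every label is $\kk_1$. If $\Lambda=\bsq(\kk,\kk,\kk)$, then at most one label is $\kk_2$.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{teo:rigid}(i). The second is Theorem \ref{teo:rigid}(ii), since all $p_i\geq3$ in that case.
\end{proof}

\subsection{Type $\Mo$}
Let $H=\HK$ be of type $\Mo$. Fix one of its two pants splittings, with $p_1=2$ and $p_2,p_3\geq3$. Let $A_1'$ be the other non-characteristic annulus and $c_1'$ its curve.

The cores of the two vertical M\"obius bands meet once in the base. So $c_1$ and $c_1'$ meet twice in the four-holed sphere obtained by cutting $\partial H$ along $c_2\cup c_3$. Hence they partition its boundary curves differently. With suitable orientations,
\begin{equation}\label{eq:pm}
c_1=c_2+c_3,\qquad c_1'=c_2-c_3\qquad\text{in }H_1(\partial H).
\end{equation}

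\begin{lemma}\label{lm:other}
Suppose the splitting is a product splitting as in Section \ref{subsec:product}. Then $A_1'$ is of type $3$-$2$ if and only if $|\alpha_1|=1$. Moreover,
\[
|\fr(c_1)-\fr(c_1')|\geq4p_2p_3 .
\]
\end{lemma}

\begin{proof}
Let $\tau\subset P$ be the essential arc with both ends on $c_1$, and put $R=\tau\times S^1$. Then $D=R\cap H$ is a disk that separates $c_2$ from $c_3$. The second vertical M\"obius band is the union of the rectangle $R\cap Z$ and a meridian disk $\Delta$ of $X_1$. Here $\Delta$ is chosen so that $\partial\Delta$ agrees with $\partial R$ on $A_1$.

On $\partial X_1$, the curves $\partial R$ are two copies of $f$, and $\partial\Delta=\alpha_1c_1+2f$. So $c_1'$ is obtained from $\partial D$ by $|\alpha_1|$ half twists along $c_1$ in the four-holed sphere. It therefore meets $\partial D$ minimally in $2|\alpha_1|$ points. The first claim follows from Lemmas \ref{lm:theta}(i) and \ref{lm:type}(i).

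By \eqref{eq:pm}, $\fr(c_1)-\fr(c_1')=4\lk(c_2,c_3)$. Up to sign, this is $4p_2p_3$ times the linking number of the cores of $X_2$ and $X_3$. These cores are fibers of a Seifert fibration of $\sphere$, so their linking number is not zero.
\end{proof}

\begin{theorem}\label{teo:M}
Let $\HK$ be of type $\Mo$. If a characteristic annulus is of type $3$-$2$ii, then the other three essential annuli are of type $3$-$2$i. The two non-characteristic annuli are never both of type $3$-$2$ii.
\end{theorem}

\begin{proof}
For the first claim, apply Theorem \ref{teo:rigid}(ii) to both pants splittings, and recall that $p_2,p_3\geq3$.

Suppose $A_1$ and $A_1'$ are both of type $3$-$2$ii. Let $n$ be the index in $H_1(H)$ of the subgroup generated by $c_2$ and $c_3$. Apply \eqref{eq:words}, with the indices permuted, to each of the two splittings. It shows that $c_2$ is primitive, and that each of $c_1,c_1'$ is the $n$-th power of a primitive element. By \eqref{eq:pm}, $n$ divides $2c_2$ in $H_1(H)$, so $n\leq2$.

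If $n=2$, then $V\cup X_1$ would be a torus knot exterior with two exceptional fibers of order $2$, which is impossible. So $n=1$, the splitting is a product splitting, and $c_1,c_1'$ are unknotted. Then $|\fr(c_1)|=|\fr(c_1')|=2$, contrary to Lemma \ref{lm:other}.
\end{proof}

\section{Realization}

\subsection{Seifert fibered links}\label{subsec:fibered}
Each row below satisfies \eqref{eq:sphere}, and so defines a product splitting.
\[
\begin{array}{c|c|c|l|c}
(p_1,p_2,p_3)&(\alpha_1,\alpha_2,\alpha_3)&(|a_1|,|a_2|,|a_3|)&\Lambda&A_1,\ A_1'\\ \hline
(2,3,6)&(1,1,-1)&(3,4,5)&\bsq(\kk_1,\kk_1)&\kk_1,\ \kk_1\\
(2,3,4)&(1,1,-1)&(1,2,5)&\bsq(\kk_1,\kk_1)&\kk_2,\ \kk_1\\
(2,3,15)&(3,1,-4)&(3,37,11)&\bsq(\kk_1,\kk_1)&\kk_1,\ \ee\\
(2,3,4)&(3,1,-1)&(1,10,11)&\bsq(\kk_1,\kk_1)&\kk_2,\ \ee\\
(2,3,3)&(-1,1,-4)&(9,11,1)&\bsq(\kk_1,\kk_2)&\kk_1,\ \kk_1\\
(3,3,5)&(1,1,-1)&(2,2,6)&\bsq(\kk_1,\kk_1,\kk_1)&\\
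(3,4,3)&(-1,1,-4)&(13,15,1)&\bsq(\kk_1,\kk_1,\kk_2)&
\end{array}
\]
The types of $A_1,A_2,A_3$ come from \eqref{eq:a} and Lemma \ref{lm:product}. Lemma \ref{lm:other} decides whether $A_1'$ is of type $4$-$1$. In the second and fifth rows, $A_1'$ is of type $3$-$2$i by Theorem \ref{teo:M}. In the first row, $c_1'$ is primitive, and Lemma \ref{lm:other} gives $|\fr(c_1')|\geq72-6>2$. So $A_1'$ is of type $3$-$2$i there as well.

\subsection{The graph $\circ(\kk_1,\kk_1,\kk_1)$}\label{subsec:dual}
The pants splitting used here is of the kind considered in \cite[Theorem 1.3]{VS}. Let $Z$ be a handlebody-knot of type $\Kl$, with the notation of Section \ref{sec:K}. Choose two disjoint vertical M\"obius bands $M_n,M_m$ in its exterior; necessarily $n\neq m$. After twisting along $A$, we may assume $n,m\geq3$. Put $X_1=\nb(M_n)$, $X_2=\nb(M_m)$ and $X_3=Y$. The rest of $E(Z)$ is a product $H$.

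We check that $Z$ is simple with respect to the theta triple $\gamma_n,\gamma_m,c$. By Theorem \ref{teo:K}, $\gamma_n$ is neither primitive nor a power. So $Z$ is not a product, and every essential disk meets $\gamma_n$ at least twice. The boundary curves of an incompressible annulus that misses the triple are parallel to members of the triple. The classes $(qn+\delta,n)$, $(qm+\delta,m)$ and $(q,1)$ are pairwise independent, since $\delta\neq0$. So both boundary curves are parallel to the same member. No member is a power, so the annulus is $\partial$-parallel by Lemma \ref{lm:standard}(ii).

Thus $(H,Z)$ is a pants splitting with $Z$ simple. By Corollary \ref{cor:three}, $H$ realizes $\circ(\kk_1,\kk_1,\kk_1)$.

\subsection{Excellent arcs}\label{subsec:myers}
We use a theorem of Myers \cite[Theorem 1.1]{Mye}. In a compact connected orientable $3$-manifold with no spheres in its boundary, every proper arc is homotopic, relative to its endpoints, to an \emph{excellent} arc. This means that the exterior $Z$ of the arc is irreducible, $\partial$-irreducible, atoroidal and anannular. If $\partial Z$ has genus two, then $Z$ is simple with respect to any system of essential, pairwise non-parallel annuli in $\partial Z$.

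In each construction below we specify one or two solid tori of the future handlebody, together with some further pieces. We take an excellent arc in the exterior of their union. Its ends lie on the specified solid tori, one end on each if there are two. The handlebody is the union of those solid tori and a neighborhood of the arc. In every case the frontier annuli are essential and pairwise non-parallel in $\partial Z$, so Lemma \ref{lm:glue} identifies the JSJ-graph.

\subsubsection*{The graphs $\circ(\kk)$ and $\circ(\kk,\kk)$}
A \emph{block} consists of an unknotted solid torus $X$ and a neighborhood $V$ in $E(X)$ of a curve on $\partial X$ of slope $3/2$ or $1/2$. The solid torus $V$ goes into the handlebody. The curve is then primitive, and it is a trefoil or an unknot. So the frontier of $X$ is of type $3$-$2$i or $3$-$2$ii, respectively. One block gives both graphs $\circ(\kk)$. Two disjoint blocks give the three graphs $\circ(\kk,\kk)$.

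\subsubsection*{The graphs $\circ(\lnk)$ and $\circ(\hh_1)$}
Take disjoint solid tori $V_1,V_2$ and a neighborhood of an annulus $A\subset E(V_1\cup V_2)$ that joins them.
\begin{itemize}
\item Let $V_1\cup V_2$ be a neighborhood of the boundary of an annulus with knotted core, and let $A$ be the rest of that annulus. Then $A$ is essential in $E(V_1\cup V_2)$, and we get $\circ(\lnk_1)$.
\item Do the same with a planar annulus. Then $A$ compresses in $E(V_1\cup V_2)$, and we get $\circ(\lnk_2)$.
\item Let $V_1\cup V_2$ be a Hopf link, and let $A$ join a longitude of $V_1$ to a meridian of $V_2$. We get $\circ(\hh_1)$.
\end{itemize}

\subsubsection*{The graph $\circ(\bb)$}
Let $X$ be an unknotted solid torus. Let $V_1,V_2$ be neighborhoods in $E(X)$ of two parallel curves on $\partial X$. By Lemma \ref{lm:type}, slope $3/2$ gives the pattern $\{\kk_1,\kk_1\}$, and slope $1/2$ gives $\{\kk_2,\kk_2\}$.

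For $\{\kk_1,\kk_2\}$, use slope $3/2$ and keep $V_2$. Replace $V_1$ by a slightly shrunken copy of $E(X)$ that misses $V_2$ and meets $X$ in the same annulus as before. The core of that annulus is now a power.

\subsubsection*{The graphs $\circ(\hh_2)$, $\circ(\hh_2,\kk)$ and $\square(\theta)$}
Here we use the looping operation of Wang \cite{Wan}, who introduced it to produce examples of this kind. Let $\Gamma$ be a spatial graph with a trivalent vertex whose half-edges are $e,e',e''$. Join $e'$ and $e''$ into one strand. Detach $e$, and end it in a small meridian circle of that strand. The disk bounded by this circle gives an annulus in the new exterior. Cutting along the annulus recovers $E(\Gamma)$, and its two copies become meridians of $e'$ and $e''$.

First let $\Gamma$ be a handcuff graph whose connecting edge is excellent. Loop at one vertex, with $e,e'$ the two ends of the loop there. The new annulus is of type $2$-$2$, and we get $\circ(\hh_2)$. To get both graphs $\circ(\hh_2,\kk)$, let the other loop be the core of the solid torus $V$ of a block, and choose the connecting edge to be excellent in the exterior of the first loop and the block.

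Next let $\Gamma$ be a theta graph with edges $e_1,e_2,e_3$. Loop at one vertex with $e=e_1$, and at the other with $e=e_2$. The result is a handcuff graph whose exterior contains two annuli. Each has one side that becomes a meridian of $e_3$. These two sides, together with the annulus on the handlebody between them, have a collar $U$. It is a solid torus with three longitudinal frontier annuli. The rest of the exterior is $E(\Gamma)$, with a meridian of each edge as frontier. It is simple if one edge of $\Gamma$ is excellent in the exterior of the knot formed by the other two. It is a product if $\Gamma$ is planar. By Lemma \ref{lm:glue}, we get $\circ(\theta)$ and $\bsq(\theta)$.

\subsection{On Theorems \ref{teo:graphs} and \ref{teo:nonchar}}

\begin{proof}[Proof of Theorem \ref{teo:graphs}]
Theorem \ref{teo:mixed} excludes the three graphs in the first line of the statement. Theorem \ref{teo:M} excludes $\bsq(\kk_2,\kk_2)$. Corollary \ref{cor:three} excludes the remaining five.

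Section \ref{subsec:Kexamples} realizes two graphs, Section \ref{subsec:fibered} four, Section \ref{subsec:dual} one, and Section \ref{subsec:myers} fourteen. These are the other twenty-one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:nonchar}]
Part (i) follows from Section \ref{subsec:Kstructure}, Theorem \ref{teo:K} and Lemma \ref{lm:fivetwo}, with examples in Section \ref{subsec:Kexamples}.

For type $\Mo$, Theorems \ref{teo:known}(iii) and \ref{teo:M} leave only the five listed patterns, and Section \ref{subsec:fibered} realizes them. For type $\Se$, Theorems \ref{teo:known}(iii) and \ref{teo:mixed} leave only the four listed patterns, and Sections \ref{subsec:Kexamples} and \ref{subsec:myers} realize them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CG} A. J. Casson, C. McA. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. \textbf{27} (1987), 275--283.

\bibitem{CMZ} M. Cohen, W. Metzler, A. Zimmermann, \emph{What does a basis of $F(a,b)$ look like?}, Math. Ann. \textbf{257} (1981), 435--445.

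\bibitem{EO} M. Eudave-Mu\~noz, M. Ozawa, \emph{Characterization of $3$-punctured spheres in non-hyperbolic link exteriors}, Topology Appl. \textbf{264} (2019); arXiv:1805.12523.

\bibitem{FK} K. Funayoshi, Y. Koda, \emph{Extending automorphisms of the genus-$2$ surface over the $3$-sphere}, Q. J. Math. \textbf{71} (2020); arXiv:1803.05116.

\bibitem{Gor} C. McA. Gordon, \emph{On primitive sets of loops in the boundary of a handlebody}, Topology Appl. \textbf{27} (1987), 285--299.

\bibitem{IKMS} A. Ishii, K. Kishimoto, H. Moriuchi, M. Suzuki, \emph{A table of genus two handlebody-knots up to six crossings}, J. Knot Theory Ramifications \textbf{21} (2012), 1250035.

\bibitem{JS} W. Jaco, P. B. Shalen, \emph{Seifert fibered spaces in $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{21} (1979), no. 220.

\bibitem{Joh} K. Johannson, \emph{Homotopy equivalences of $3$-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.

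\bibitem{KO} Y. Koda, M. Ozawa, \emph{Essential surfaces of non-negative Euler characteristic in genus two handlebody exteriors}, with an appendix by C. Gordon, Trans. Amer. Math. Soc. \textbf{367} (2015), 2875--2904.

\bibitem{KOW} Y. Koda, M. Ozawa, Y.-S. Wang, \emph{Essential annuli in genus two handlebody exteriors}, arXiv:2404.04503.

\bibitem{KOW2} Y. Koda, M. Ozawa, Y.-S. Wang, \emph{On symmetry and exterior problems of knotted handlebodies}, arXiv:2506.06713.

\bibitem{Mye} R. Myers, \emph{Excellent $1$-manifolds in compact $3$-manifolds}, Topology Appl. \textbf{49} (1993), 115--127.

\bibitem{VS} L. G. Valdez-S\'anchez, \emph{Incompressible planar surfaces in hyperbolic link exteriors in the $3$-sphere}, arXiv:2606.04201.

\bibitem{Wan} Y.-S. Wang, \emph{JSJ decomposition for handlebody-knots}, J. Math. Soc. Japan (2024), doi:10.2969/jmsj/90869086.

\bibitem{Zie} H. Zieschang, \emph{On simple systems of paths on complete pretzels}, Amer. Math. Soc. Transl. (2) \textbf{92} (1970), 127--137.

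\end{thebibliography}

\end{document}
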